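\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,geometry,hyperref}

\newcommand{\HS}{{\rm HS}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\huge On polynomial dissipation operators\\[1ex] of Quantum Optics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
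\end{center}

\begin{abstract}
We study the damped driven Jaynes--Cummings equation whose jump operators are arbitrary polynomials in the creation and annihilation operators.

For every such dissipation operator we find the optimal leading term in the upper bound of its quadratic form on Hilbert--Schmidt operators. This gives a necessary condition for nonpositivity. For symmetric operators of degree $k\ge3$, we determine exactly when nonpositivity improves to a Hardy inequality with the weight $(a^\dag a+1)^{k-2}$. A generic operator of this kind is essentially selfadjoint and has compact resolvent. It also causes a loss of trace, with a bound independent of the pumping.
\end{abstract}

\tableofcontents

\section{Jaynes--Cummings equation}

The model of Jaynes and Cummings \cite{JC} describes a cavity mode interacting with a two-level molecule. In the presence of damping and pumping, the state obeys the master equation (see \cite{KK1})
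\begin{equation}\label{JC}
\dot\rho(t)=\cA(t)\rho(t):=-i[H(t),\rho(t)]+\ga L\rho(t),\qquad t\ge0,
\end{equation}
with $\ga>0$ and a dissipation operator $L$. The operators $\rho(t)$ act in $X=F\otimes\C^2$. The space $F$ has an orthonormal basis $|n\rangle$, $n\ge0$, in which
$$
a|n\rangle=\sqrt n\,|n-1\rangle,\qquad a^\dag|n\rangle=\sqrt{n+1}\,|n+1\rangle .
$$
We write $N=a^\dag a$ and $\La=(N+1)^{1/2}$. The Hamiltonian is
$$
H(t)=\omega_cN+\tfrac12\omega_a\sigma_3+p\big(\sigma_1(a+a^\dag)+A^e(t)\big),
$$
where $\omega_c,\omega_a>0$, $p\in\R$, and $\sigma_1,\sigma_3$ are Pauli matrices. The pumping $A^e(t)$ is a Hermitian polynomial in $a,a^\dag$ of degree at most $d$. Its coefficients are $2\times2$ matrices, continuous in $t\ge0$.

\section{Dissipation operators and main results}

We allow all dissipation operators of the Lindblad form \cite{L}
\begin{equation}\label{L}
L=\sum_{l=1}^M\De_{V_l},\qquad \De_V\rho=V\rho V^\dag-\tfrac12V^\dag V\rho-\tfrac12\rho V^\dag V,
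\end{equation}
where the $V_l$ are polynomials in $a,a^\dag$ with complex coefficients. The number $k=\max_l\deg V_l\ge1$ is called the degree of $L$.

\begin{definition}
i) $\HS$ denotes the real Hilbert space of Hermitian Hilbert--Schmidt operators in $X$, with $\langle\rho_1,\rho_2\rangle_\HS=\tr[\rho_1\rho_2]$.
\smallskip\\
ii) $P_\nu$ is the spectral projection of $N$ for $[0,\nu]$, and $X_0=\bigcup_\nu P_\nu X$. The domain $\cD$ consists of all $\rho\in\HS$ such that $\rho=P_\nu\rho P_\nu$ for some $\nu$.
\smallskip\\
iii) A generalised solution is a locally bounded function $\rho:[0,\infty)\to\HS$ whose matrix entries are $C^1$ and satisfy {\rm(\ref{JC})}.
\end{definition}

Part iii) makes sense because each entry of $\cA(t)\rho$ involves finitely many entries of $\rho$.

Komech and Kopylova \cite{KK1} consider $\De=\De_a$ and $D=\De_a+\De_{a^\dag}$. Their theorem states that both are nonpositive and injective on $\cD$, and that $D$ is symmetric, so that it has a Friedrichs extension. The statements on $D$ are true, but $\De$ is neither injective nor nonpositive:
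\begin{equation}\label{cex}
\De\big(|0\rangle\langle0|\otimes1\big)=0,\qquad
\langle\rho,\De\rho\rangle_\HS=2\quad\mbox{for}\quad\rho=\big(2|0\rangle\langle0|+|1\rangle\langle1|\big)\otimes1 .
\end{equation}
The last equality in \cite[(3.2)]{KK1} treats $|a_{ik}|$ and $|a_{ki}|$ as equal. The same step occurs in the later papers \cite{KK2,KK3}, which treat polynomial damping and pumping and leave trace conservation open. We do not use their results.

Lidar, Shabani and Alicki \cite{LSA} proved that $\sum_l[V_l,V_l^\dag]\le0$ suffices for nonpositivity, and noted that $\De$ can increase the purity $\tr[\rho^2]$. They showed that their condition is necessary in finite dimensions, and asked for a necessary condition for unbounded generators. For the spectral theory of $\lambda\De_a+\mu\De_{a^\dag}$ see \cite{CFL}, and for sufficient conditions of trace conservation see \cite{CF}. Loss of trace is known in examples which reduce to classical Markov chains. For instance, for $\De_{a^k}+\De_{a^{\dag k}}$ with $k\ge3$ and $H=0$, it follows from the explosion test for birth and death processes \cite{R}. No such reduction is available for general $V_l$ and $H(t)$.

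Our results are expressed through the leading coefficients of the polynomials. For $V=\sum c_{ll'}a^{\dag l}a^{l'}$ put
$$
[V]_m(\theta)=\sum_{l+l'=m}c_{ll'}e^{i(l'-l)\theta},\qquad\theta\in\T=\R/2\pi\mathbb Z .
$$
Write $V_l=\sqrt2\,(B_{2l-1}+iB_{2l})$ with Hermitian polynomials $B_j$. With the convention $\deg0=-\infty$, set
$$
Q=\tfrac12\sum_l[V_l,V_l^\dag],\qquad m=\max(\deg Q,\,2k-4),\qquad q=[Q]_m,\qquad f=\big([B_1]_k,\dots,[B_{2M}]_k\big).
$$
Thus $f:\T\to\R^{2M}$ is a nonzero trigonometric polynomial. For real $g\in H^1(\T)$ let
$$
Tg=\tfrac12\big(kfg'+(k-1)f'g\big),
$$
and define
\begin{equation}\label{kappa}
\kappa=\begin{cases}
\max q,& m>2k-4,\\[1ex]
\displaystyle\sup\Big\{\int_\T\big(qg^2-|Tg|^2\big)d\theta:\ \int_\T g^2d\theta=1\Big\},& m=2k-4.
\end{cases}
\end{equation}

\begin{definition}
i) $L$ is nondegenerate if $f$ and $f'$ have no common zero, and $f$ is not the product of a constant vector and a strictly positive function.
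\smallskip\\
ii) $L$ is elliptic if $f$ has no zeros.
\smallskip\\
iii) Let $X_B$ be the domain of the closure of the map $\xi\mapsto(B_1\xi,\dots,B_{2M}\xi)$, $\xi\in X_0$. A trap is a nonzero finite-dimensional subspace of $X_B$ invariant under all $B_j$.
\end{definition}

For example, $\De_V+\De_{V^\dag}$ is elliptic and nondegenerate exactly when $[V]_k$ has no zeros and has nonconstant argument. This holds for an open dense set of polynomials $V$ of degree $k$. Indeed, it suffices that the real and imaginary parts of $r^k[V]_k$, as forms in $r\cos\theta$ and $r\sin\theta$, have nonzero resultant.

Our first theorem applies to every operator (\ref{L}).

\begin{theorem}\label{t1}
i) For every $\beta>\kappa$ there exist $C$ and $\nu$ such that
\begin{equation}\label{main}
\langle\rho,L\rho\rangle_\HS\le\beta\tr[\La^m\rho^2]+C\tr[P_\nu\rho^2],\qquad\rho\in\cD .
\end{equation}
For $\beta<\kappa$ no such $C$ and $\nu$ exist. In particular, $\kappa\le0$ is necessary for nonpositivity.
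\smallskip\\
ii) $L$ is symmetric on $\cD$ if and only if $L=\frac12\sum_l(\De_{V_l}+\De_{V_l^\dag})$. In this case $Q=0$ and $L$ is nonpositive.
\smallskip\\
iii) Let $Q=0$ and $k\ge3$. Then $\kappa<0$ if and only if $L$ is nondegenerate.
\end{theorem}

\begin{theorem}\label{t2}
Let $L$ be symmetric and nondegenerate, with $k\ge3$.
\smallskip\\
i) The Friedrichs extension $L_F$ has compact resolvent.
\smallskip\\
ii) $L_F$ is injective if and only if there is no trap. In this case, for some $c>0$,
\begin{equation}\label{hardy}
\langle\rho,L\rho\rangle_\HS\le-c\tr[(N+1)^{k-2}\rho^2],\qquad\rho\in\cD .
\end{equation}
iii) If $L$ is elliptic, then it is essentially selfadjoint on $\cD$.
\end{theorem}

\begin{theorem}\label{t3}
Let $L$ be symmetric and nondegenerate, with $k\ge3$, and let $\lambda_1\ge0$ be the lowest eigenvalue of $-L_F$.
\smallskip\\
i) For every pumping and every nonnegative $\rho^0\in\HS$, there is a nonnegative generalised solution with $\rho(0)=\rho^0$ and
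\begin{equation}\label{loss}
\tr\rho(t)\le C(1+t^{-7/6})\,e^{-\ga\lambda_1t}\,\Vert\rho^0\Vert_\HS,\qquad t>0 .
\end{equation}
The constant $C$ depends only on $L$ and $\ga$.
\smallskip\\
ii) If $L$ is elliptic and $d\le2k-3$, then a generalised solution is uniquely determined by $\rho(0)$.
\end{theorem}

Thus, under the conditions of ii), no generalised solution starting from a density operator of small purity conserves the trace. If there is no trap, the trace decays exponentially for every initial density operator.

\begin{corollary}\label{cor}
i) Let $V=V(a)$ be any polynomial in $a$ of degree $k\ge3$, with leading coefficient $v$. Then $L=\De_V+\De_{V^\dag}$ is elliptic, nondegenerate, has no trap, and $\kappa=-\frac14|v|^2k^2(k-1)^2$.
\smallskip\\
ii) If $L$ satisfies {\rm(\ref{hardy})} and $L'$ is any operator {\rm(\ref{L})} of degree less than $k$, then $L+\eta L'$ is nonpositive for small $\eta>0$.
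\smallskip\\
iii) For $\eta\ge0$, the operator $\De_{a^2}+\De_{a^{\dag2}}+\eta\De$ is nonpositive if and only if $\eta\le2$.
\end{corollary}

In iii) we have $\sum_l[V_l,V_l^\dag]=\eta$, so the condition of \cite{LSA} is not necessary. Our condition $\kappa\le0$, in turn, is not sufficient: $\De+\ve\De_{a^{\dag2}}$ has $\kappa=-2\ve$, and by (\ref{cex}) it is not nonpositive for small $\ve>0$.

\section{Nonpositivity and symmetry}

We begin with Theorem \ref{t1} ii). The derivations $\de_j=-i[B_j,\cdot\,]$ are antisymmetric on $\cD$. Put
$$
\cE(\rho)=\sum_j\Vert\de_j\rho\Vert_\HS^2=\tfrac12\sum_l\Vert[V_l,\rho]\Vert_\HS^2 .
$$
For $\rho\in\cD$ we have $\Vert[V,\rho]\Vert_\HS^2=\tr[(V^\dag V+VV^\dag)\rho^2]-2\tr[\rho V\rho V^\dag]$. This gives the identity behind the condition of \cite{LSA}:
\begin{equation}\label{id}
\langle\rho,L\rho\rangle_\HS=-\cE(\rho)+\tr[Q\rho^2].
\end{equation}
Expanding the $V_l$, we also find $\frac12\sum_l(\De_{V_l}+\De_{V_l^\dag})=\sum_j\de_j^2$, which is symmetric and nonpositive. Conversely, let $L$ be symmetric. For $\rho\in\cD$ and large $\nu$,
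$$
0=\tr[L\rho]=\langle P_\nu,L\rho\rangle_\HS=\langle LP_\nu,\rho\rangle_\HS=2\tr[Q\rho],
$$
so $Q=0$. By (\ref{id}), the symmetric operators $L$ and $\sum_j\de_j^2$ have the same quadratic form. Hence they coincide, and Theorem \ref{t1} ii) is proved.

We record two more formulas. Every $\rho\in\cD$ has an orthonormal basis of eigenvectors $e_l\in X_0$, with eigenvalues $\rho_l$. Computing in this basis as in \cite{KK1}, we get, for real functions $\phi_1,\phi_2$ vanishing at zero,
\begin{equation}\label{spec}
\langle\de_j\phi_1(\rho),\de_j\phi_2(\rho)\rangle_\HS=\sum_{l,l'}|\langle e_l,B_je_{l'}\rangle|^2\big(\phi_1(\rho_l)-\phi_1(\rho_{l'})\big)\big(\phi_2(\rho_l)-\phi_2(\rho_{l'})\big).
\end{equation}
Next, we complete the square as in the classical proof of Hardy's inequality. Let $Y_j:X_0\to X_0$ be Hermitian. Then
$$
2\,{\rm Re}\tr[(\de_j\rho)Y_j\rho]=\tr[Y_j\de_j(\rho^2)]=-\tr[(\de_jY_j)\rho^2].
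$$
Therefore $\Vert\de_j\rho+Y_j\rho\Vert_\HS^2\ge0$ and (\ref{id}) imply
\begin{equation}\label{ric}
\langle\rho,L\rho\rangle_\HS\le\tr\Big[\Big(Q+\sum_j(Y_j^2-\de_jY_j)\Big)\rho^2\Big],\qquad\rho\in\cD .
\end{equation}

\section{Band matrices}

To choose the $Y_j$ we use an elementary discrete version of Shubin's symbol calculus \cite{Sh}. A band matrix $A$ in $F$ has finitely many nonzero diagonals $A_l(n)=\langle n|A|n+l\rangle$, where entries with a negative index are zero. We identify $A$ with $A\otimes1$. We say that $A$ has order $\alpha$ if
\begin{equation}\label{ord}
|\nabla^jA_l(n)|\le C_j(n+1)^{\alpha/2-j},\qquad j,n\ge0,
\end{equation}
where $\nabla$ is the forward difference in $n$. Let $\vp=\sum c_le^{il\theta}$ be a trigonometric polynomial. We say that $A$ has the symbol $r^\alpha\vp(\theta)$ if the sequences $A_l(n)-c_l(n+1)^{\alpha/2}$ satisfy (\ref{ord}) with $\alpha-1$ in place of $\alpha$.

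Taking Hermitian parts shows that every real symbol belongs to a Hermitian band matrix. Matrices of order zero are bounded, and those of negative order are compact. We write
$$
\{u,w\}=\frac1{2r}(\partial_ru\,\partial_\theta w-\partial_\theta u\,\partial_rw).
$$

\begin{lemma}\label{band}
i) If $A,B$ have orders $\alpha,\alpha'$, then $AB$ has order $\alpha+\alpha'$ and $[A,B]$ has order $\alpha+\alpha'-2$. The constants in {\rm(\ref{ord})} depend only on the orders, constants and band widths of $A,B$. If $A,B$ have symbols $u,w$, then $AB$ and $-i[A,B]$ have symbols $uw$ and $\{u,w\}$.
\smallskip\\
ii) If $A$ is Hermitian with symbol $r^\alpha\vp$ and $\beta>\max\vp$, then $A\le\beta\La^\alpha+CP_\nu$ on $X_0$ for some $C,\nu$.
\end{lemma}

\begin{proof}
i) We have $(AB)_l(n)=\sum_{l_1+l_2=l}A_{l_1}(n)B_{l_2}(n+l_1)$, and hence
\begin{equation}\label{comm}
[A,B]_l(n)=\sum_{l_1+l_2=l}\Big(A_{l_1}(n)\big(B_{l_2}(n+l_1)-B_{l_2}(n)\big)-B_{l_2}(n)\big(A_{l_1}(n+l_2)-A_{l_1}(n)\big)\Big).
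\end{equation}
The estimates follow from the Leibniz rule for $\nabla$. If $c_l,c'_l$ are the coefficients of the two symbols, the leading coefficient in (\ref{comm}) is $\frac12\sum(\alpha'l_1-\alpha l_2)c_{l_1}c'_{l_2}$. This is the $l$-th coefficient of $i\{u,w\}$.

ii) The matrix $\La^{-\alpha/2}A\La^{-\alpha/2}$ is the sum of the Toeplitz matrix $(c_{n'-n})$ and a compact Hermitian operator. The former is at most $\max\vp$. For any $\ve>0$, the latter is at most $\ve+CP_\nu$ with suitable $C,\nu$.
\end{proof}

In particular, $a$ has the symbol $re^{i\theta}$, so $B_j$ and $Q$ have the symbols $r^kf_j$ and $r^mq$.

\section{Optimal bound}

This section contains the proofs of Theorem \ref{t1} i) and iii).

\subsection*{The constant cannot be lowered}

Let $g$ be a real trigonometric polynomial and $\psi\in C_0^\infty(\R)$ a real function, both of unit $L^2$ norm. Write
$$
u=r^{1-k}g(\theta)\psi(\log r)=\sum_lu_l(r^2)e^{il\theta},
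$$
and let $\rho_R\in\cD$ have the diagonals $u_l((n+l/2)/R)$. By (\ref{comm}) and Taylor's formula, the $l$-th diagonal of $R^{1-k/2}\de_j\rho_R$ equals the $l$-th Fourier coefficient of $\{r^kf_j,u\}$ at $r^2=n/R$, up to a uniform error $o(1)$ as $R\to\infty$. All these diagonals vanish unless $n/R$ lies in a fixed compact subset of $(0,\infty)$. Riemann sums and Parseval's identity give
$$
R^{1-k}\cE(\rho_R)\to\frac2\pi\int|\{r^kf,u\}|^2\,r\,dr\,d\theta,\qquad
R^{-1-m/2}\tr[A\rho_R^2]\to\frac2\pi\int r^m\vp\,u^2\,r\,dr\,d\theta
$$
for every $A$ with symbol $r^m\vp$. Also $P_\nu\rho_R=0$ for large $R$.

Assume (\ref{main}), substitute $\rho_R$ and use (\ref{id}). If $m>2k-4$, the term $\cE(\rho_R)$ is negligible, and we get $\int qg^2d\theta\le\beta$. Hence $\max q\le\beta$. If $m=2k-4$, we use
$$
\{r^kf,u\}=r^{-1}\big(\psi\,Tg-\tfrac12\psi'f'g\big)
$$
and $\int\psi\psi'=0$ to get
$$
\int\big(qg^2-|Tg|^2\big)d\theta-\tfrac14\Vert\psi'\Vert_{L^2}^2\int|f'g|^2d\theta\le\beta .
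$$
The norm $\Vert\psi'\Vert_{L^2}$ can be arbitrarily small, and trigonometric polynomials are dense in $H^1(\T)$. Thus $\kappa\le\beta$ in both cases.

\subsection*{The upper bound}

Let $\beta>\kappa$. If $m>2k-4$, then (\ref{main}) follows from (\ref{id}) and Lemma \ref{band} ii) applied to $Q$. From now on let $m=2k-4$, and let $Z$ be the finite set of zeros of $f$.

We first note that
\begin{equation}\label{atom}
\kappa\ge q(\zeta)-\tfrac1{16}(k-2)^2|f'(\zeta)|^2,\qquad\zeta\in Z .
\end{equation}
Indeed, take $g(\theta)=\ve^{-1/2}G((\theta-\zeta)/\ve)$ in (\ref{kappa}), where $G(x)=x^{-1/2}\psi(\log x)$ for $x>0$ and $G(x)=0$ otherwise. As $\ve\to0$, we have $\int qg^2d\theta\to q(\zeta)$ and
$$
\int|Tg|^2d\theta\to\tfrac14|f'(\zeta)|^2\int\big(kxG'+(k-1)G\big)^2dx=\tfrac14|f'(\zeta)|^2\Big(k^2\Vert\psi'\Vert_{L^2}^2+\tfrac14(k-2)^2\Big).
$$
Letting $\Vert\psi'\Vert_{L^2}\to0$ gives (\ref{atom}).

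\begin{lemma}\label{meas}
Let $\mu$ be a probability measure on $\T$, let $b\in L^2(\mu;\R^{2M})$, and suppose that
\begin{equation}\label{mu}
k(f\mu)'+(k-2)f'\mu=4b\mu
\end{equation}
in the sense of distributions. Then:
\smallskip\\
i) On $\T\setminus Z$, the measure $\mu$ has a locally absolutely continuous density $w$, and
\begin{equation}\label{w}
kfw'+2(k-1)f'w=4bw\quad\mbox{a.e.}
\end{equation}
ii) If $\zeta\in Z$ is an atom of $\mu$, then $4b(\zeta)=(k-2)f'(\zeta)$.
\smallskip\\
iii) $\int(q-|b|^2)\,d\mu\le\kappa$.
\end{lemma}

\begin{proof}
i) By (\ref{mu}), $f\mu$ has a density of bounded variation. Hence $\mu=w\,d\theta$ on $\T\setminus Z$, and that density is $fw$. Now (\ref{mu}) shows that $(fw)'$ is integrable on $\T\setminus Z$, and (\ref{w}) follows.

ii) The function $fw$ has one-sided limits at $\zeta$. They vanish, since $w\in L^1$ and $|f(\theta)|\le C|\theta-\zeta|$. So $(f\mu)'$ has no atom at $\zeta$, and ii) follows from (\ref{mu}).

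iii) By (\ref{w}), $|w'|\le C(1+|b|)w$ on each compact subset of $\T\setminus Z$. There the derivatives of $\sqrt{w+\ve}$ are dominated by $C(1+|b|)\sqrt w\in L^2$. Hence $g=\sqrt w$ belongs to $H^1_{\rm loc}(\T\setminus Z)$. Since $g'=0$ a.e.\ on $\{g=0\}$, equation (\ref{w}) gives $Tg=bg\in L^2(\T)$.

Take cutoffs $0\le\chi_\ve\le1$ which vanish within distance $\ve$ of $Z$, equal one beyond distance $2\ve$, and satisfy $|\chi_\ve'|\le C/\ve$. The functions $f\chi'_\ve$ are uniformly bounded, and their supports shrink to $Z$. Therefore
$$
T(\chi_\ve g)=\chi_\ve Tg+\tfrac k2f\chi_\ve'g\to bg\quad\mbox{in }L^2(\T).
$$
Applying (\ref{kappa}) to $\chi_\ve g$, we obtain $\int(q-|b|^2)w\,d\theta\le\kappa\int w\,d\theta$. At each atom, $q-|b|^2\le\kappa$ by ii) and (\ref{atom}). Adding these contributions proves iii).
\end{proof}

The next lemma uses the duality behind the Donsker--Varadhan formula for the principal eigenvalue \cite{DV}.

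\begin{lemma}\label{dual}
For $\beta>\kappa$ there is a trigonometric polynomial $y:\T\to\R^{2M}$ such that
$$
\Phi(y):=q+|y|^2-\tfrac12\big(kf\cdot y'-(k-2)f'\cdot y\big)<\beta\quad\mbox{on }\T .
$$
\end{lemma}

\begin{proof}
Suppose not. The set of $h\in C(\T)$ such that $h\ge\Phi(y)$ for some $y$ is convex, and it is disjoint from the open convex set $\{h<\beta\}$. By the Hahn--Banach theorem, a nonzero measure $\mu$ separates them. It is bounded above on $\{h<\beta\}$, so it is positive, and we normalise it. Then $\int\Phi(y)\,d\mu\ge\beta$ for all $y$.

It follows that the linear functional $\frac12\int(kf\cdot y'-(k-2)f'\cdot y)\,d\mu$ is bounded in the norm of $L^2(\mu)$. Write it as $-2\int b\cdot y\,d\mu$ with $b\in L^2(\mu)$. This is (\ref{mu}). Moreover,
$$
\beta\le\int\big(q+|y|^2+2b\cdot y\big)d\mu .
$$
Letting $y\to-b$ in $L^2(\mu)$ and using Lemma \ref{meas} iii), we get $\beta\le\kappa$, a contradiction.
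\end{proof}

Choose Hermitian $Y_j$ with symbols $r^{k-2}y_j$. Then $Q+\sum_j(Y_j^2-\de_jY_j)$ has the symbol $r^{2k-4}\Phi(y)$. Now (\ref{ric}) and Lemma \ref{band} ii) give (\ref{main}), and Theorem \ref{t1} i) is proved.

\subsection*{The sign of the constant}

Let $Q=0$ and $k\ge3$, so that $\kappa\le0$. If $f$ and $f'$ have a common zero, then $\kappa=0$ by (\ref{atom}). If $f=\vp e$ with $\vp>0$ and a constant vector $e$, then $T\vp^{(1-k)/k}=0$, and again $\kappa=0$.

Conversely, let $\kappa=0$. Take normalised $g_n$ with $Tg_n\to0$ in $L^2$, and let $\mu$ be a weak limit point of the measures $g_n^2d\theta$. Since
$$
k(fg_n^2)'+(k-2)f'g_n^2=4g_nTg_n\to0\quad\mbox{in }L^1,
$$
(\ref{mu}) holds with $b=0$. If $\mu$ has an atom, then $f$ and $f'$ vanish there by Lemma \ref{meas}.

Otherwise $w\not\equiv0$ on some component $I$ of $\T\setminus Z$. The linear equation (\ref{w}) shows that $w>0$ on $I$ and that $w^{k/(2k-2)}f$ is a constant vector there. Hence $w=c|f|^{-(2k-2)/k}$ with $c>0$, which is not integrable near a zero of $f$. Thus $I=\T$, and $f$ is a constant vector times a positive function. In either case $L$ is degenerate. This proves Theorem \ref{t1} iii).

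\section{Compactness and injectivity}

We turn to Theorem \ref{t2} i) and ii). By Theorem \ref{t1},
\begin{equation}\label{coer}
\tr[\La^2\rho^2]\le\tr[\La^{2k-4}\rho^2]\le C\big(\cE(\rho)+\Vert\rho\Vert_\HS^2\big),\qquad\rho\in\cD .
\end{equation}
The left side equals $\frac12\sum(n+n'+2)\Vert\rho_{nn'}\Vert_\HS^2$, where $\rho_{nn'}$ are the $2\times2$ blocks of $\rho$. So the form domain of $L_F$ is compactly embedded in $\HS$, which proves i).

The kernel of $L_F$ consists of the limits of sequences $\rho_n\in\cD$ with $\cE(\rho_n)\to0$. Suppose there is a trap, with orthonormal basis $\xi_l$ and projection $\Pi$. Approximate each $\xi_l$ by $\xi_l^n\in X_0$ in the graph norm of $X_B$. Then $\rho_n=\sum_l|\xi^n_l\rangle\langle\xi^n_l|\to\Pi$, and
$$
[B_j,\rho_n]\to\sum_l\big(|B_j\xi_l\rangle\langle\xi_l|-|\xi_l\rangle\langle B_j\xi_l|\big)=0,
$$
since $B_j$ restricts to a Hermitian operator in the trap. Hence $L_F\Pi=0$.

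Conversely, let $\rho_n\to\rho\ne0$ and $\cE(\rho_n)\to0$. Let $\Pi$ be the projection of $\rho$ for a nonzero eigenvalue. Choose a Lipschitz function $\phi$ equal to one near this eigenvalue and to zero near the rest of the spectrum. For large $n$, the operators $\Pi_n=\phi(\rho_n)\in\cD$ are projections, and $\Pi_n\to\Pi$ in norm. By (\ref{spec}), $\cE(\Pi_n)\to0$, so
$$
B_j\Pi_n=\Pi_nB_j\Pi_n+o(1).
$$
Fix $\nu$ with $\Vert(1-P_\nu)\Pi\Vert<1/2$. For large $n$ we have $\Vert\xi\Vert\le2\Vert P_\nu\xi\Vert$ on the range of $\Pi_n$. Hence
$$
\Vert\Pi_nB_j\Pi_n\Vert\le2\Vert P_\nu B_j\Vert+o(1).
$$
Since $\Pi$ has finite rank, along a subsequence each $B_j\Pi_n$ converges in norm to an operator with range in $\Pi X$. Also $X_0\ni\Pi_n\xi\to\xi$ for $\xi\in\Pi X$. Thus $\Pi X$ is a trap.

Finally, if $L_F$ is injective, then $\cE(\rho)\ge\lambda_1\Vert\rho\Vert_\HS^2$ with $\lambda_1>0$, and (\ref{coer}) gives (\ref{hardy}).

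\begin{proof}[Proof of Corollary \ref{cor}]
i) Here $[V]_k=ve^{ik\theta}$, so $L$ is elliptic and nondegenerate. The value of $\kappa$ follows from
\begin{equation}\label{Tg}
|Tg|^2=\tfrac14|v|^2k^2\big(g'^2+(k-1)^2g^2\big).
\end{equation}
Normal ordering gives $[V,V^\dag]=\sum_{j\ge1}V^{(j)}(a)^\dag V^{(j)}(a)/j!\ge k!\,|v|^2$. Hence
$$
\Vert V^\dag\xi\Vert^2-\Vert V\xi\Vert^2\ge k!\,|v|^2\Vert\xi\Vert^2,\qquad\xi\in X_B .
$$
The sum of the left side over an orthonormal basis of a trap would be zero, so there is no trap.

ii) The operator $Q'$ associated with $L'$ has order $2k-4$, so $Q'\le C\La^{2k-4}$. It remains to apply (\ref{id}) to $L'$ and add (\ref{hardy}).

iii) Here $Q=\eta/2$, and (\ref{Tg}) with $k=2$ gives $\kappa=\eta/2-1$. So $\eta\le2$ is necessary. By (\ref{id}), sufficiency follows from $\Vert[a^2,\rho]\Vert_\HS\ge\Vert\rho\Vert_\HS$. To prove this, let $S_\pm\rho=a\rho\pm\rho a$ on all finite matrices. Then
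$$
[S_\pm,S_\pm^*]=0,\qquad[S_+,S_-^*]=2,\qquad S_-S_+=[a^2,\cdot\,],\qquad S_+^*S_-^*=[a^{\dag2},\cdot\,].
$$
For $\rho\in\cD$ we conclude, in Hilbert--Schmidt norms, that
$$
2\Vert\rho\Vert\le\Vert S_+S_-^*\rho\Vert+\Vert S_-^*S_+\rho\Vert=\Vert S_+^*S_-^*\rho\Vert+\Vert S_-S_+\rho\Vert=2\Vert[a^2,\rho]\Vert .
$$
\end{proof}

\section{Uniqueness and selfadjointness}

Next we prove Theorem \ref{t3} ii) and Theorem \ref{t2} iii). Let $L=\sum_j\de_j^2$ be elliptic and nondegenerate, with $k\ge3$. Of the Hamiltonian we use only that it is a Hermitian polynomial of degree at most $2k-3$ with continuous matrix coefficients. In particular, $H=0$ is allowed.

Fix an interval $[0,t_0]$ and put $\cA^\dag(t)=i[H(t),\cdot\,]+\ga L$. Let $\chi\in C_0^\infty(\R)$ equal one near zero, with $0\le\chi\le1$. The matrices $\chi_R=\chi(N/R)$ have order zero uniformly in $R\ge1$.

We use a Lyapunov operator, in the spirit of \cite{CF}. Here it decays at infinity and is tested against $\rho^2$.

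\begin{lemma}\label{lyap}
There is a Hermitian band matrix $W$ of order $4-2k$ such that $W\ge c\La^{4-2k}$ with $c>0$, and $\cA^\dag(t)W\le CW$ for $t\in[0,t_0]$.
\end{lemma}

\begin{proof}
Let $\cG u=\sum_j\{r^kf_j,\{r^kf_j,u\}\}$. Then $\cG(r^\alpha g)=r^{\alpha+2k-4}\cG_\alpha g$, where
$$
\cG_\alpha=\sum_jT_{j,\alpha+k-2}T_{j,\alpha},\qquad T_{j,\alpha}g=\tfrac12(kf_jg'-\alpha f_j'g).
$$
In $L^2(\T)$ we have $T_{j,\alpha}^*=-T_{j,-k-\alpha}$. Hence $\cG_\alpha^*=\cG_{2-2k-\alpha}$ and $\cG_{1-k}=-T^*T$. Each $\cG_\alpha$ is a second order operator with leading coefficient $k^2|f|^2/4>0$. By the Krein--Rutman theorem, it has a smooth strictly positive eigenfunction.

Let $g_0$ be this eigenfunction for $\alpha=1-k$. Its eigenvalue is at most $\kappa<0$, so $u=r^{1-k}g_0$ satisfies $\cG u<0$. For $\tau=2/(k-1)\le1$,
$$
\cG(u^\tau)=\tau u^{\tau-1}\cG u+\tau(\tau-1)u^{\tau-2}|\{r^kf,u\}|^2<0,
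$$
that is, $\cG_{-2}g_0^\tau<0$. Now let $\cG_{4-2k}g=\lambda g$ with $g>0$. Then
$$
\lambda\int g\,g_0^\tau\,d\theta=\int g\,\cG_{-2}g_0^\tau\,d\theta<0,
$$
so $\cG_{4-2k}g<0$. By approximation in $C^2$, we may replace $g$ by a positive trigonometric polynomial satisfying the same strict inequality.

Take a Hermitian $W$ with symbol $r^{4-2k}g$. By Lemma \ref{band} ii), after adding some $CP_\nu$ we have $W\ge c\La^{4-2k}$. The matrix $LW$ has order zero and a strictly negative symbol, so $\ga LW\le-c_1+CP_\nu$ with $c_1>0$. The $2\times2$ matrix $i[H(t),W]$ has entries of order $-1$, so it is at most $C\La^{-1}$. Therefore $\cA^\dag(t)W\le C'P_{\nu'}\le C''W$ for large $\nu'$.
\end{proof}

\begin{lemma}\label{reg}
Let $\rho$ be a generalised solution with $\rho(0)=0$. Then $\La^\tau\rho(\cdot)\xi\in L^2(0,t_0;X)$ for all $\xi\in X_0$ and $\tau=0,1,\dots$
\end{lemma}

\begin{proof}
The claim holds for $\tau=0$. Assume it for some $\tau$ and all $\xi$. The coordinates of $u=\rho\xi$ satisfy $\dot u=-\ga Ku+h$, where
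$$
K=\sum_jB_j^2,\qquad h=-iH\rho\xi+i\rho H\xi+\ga\sum_j\big(2B_j\rho B_j\xi-\rho B_j^2\xi\big).
$$
By the assumption, $\La^{\tau+1-2k}h\in L^2(0,t_0;X)$. By ellipticity and Lemma \ref{band} ii), $K\ge c\La^{2k}-CP_\nu$.

Put $J=\chi_R\La^{\tau+1-k}$. Then $J^2K+KJ^2=2JKJ+[J,[J,K]]$, and the double commutator has order $2\tau-2$ uniformly in $R$. Hence
$$
\frac12\frac d{dt}\Vert Ju\Vert^2+\ga c\Vert\La^kJu\Vert^2\le C\Vert\La^\tau u\Vert^2+\Vert\La^kJu\Vert\,\Vert\La^{\tau+1-2k}h\Vert .
$$
Since $u(0)=0$, this bounds $\La^kJu=\chi_R\La^{\tau+1}u$ in $L^2(0,t_0;X)$ uniformly in $R$. Fatou's lemma gives the claim for $\tau+1$.
\end{proof}

Let $\rho$ be the difference of two generalised solutions with the same initial value. For $\xi\in X_0$, Lemma \ref{reg} shows that $\rho\xi\in H^1(0,t_0;X)$ and that $\rho(t)\xi$ has rapidly decreasing coordinates for a.e.\ $t$. We may therefore move $H$ and $B_j$ across inner products, which gives
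\begin{align*}
\frac d{dt}\Vert\rho\xi\Vert^2
&=2\,{\rm Re}\,\langle\rho\xi,i\rho H\xi\rangle+\ga\sum_j{\rm Re}\Big(4\langle B_j\rho\xi,\rho B_j\xi\rangle-2\Vert B_j\rho\xi\Vert^2-2\langle\rho\xi,\rho B_j^2\xi\rangle\Big)\\
&=\tr\big[\rho^2\cA^\dag(|\xi\rangle\langle\xi|)\big]-2\ga\sum_j\Vert B_j\rho\xi-\rho B_j\xi\Vert^2 .
\end{align*}
Consequently, for every nonnegative $U\in\cD$,
$$
\tr[\rho^2(t)U]\le\int_0^t\tr\big[\rho^2(s)\cA^\dag(s)U\big]ds .
$$
Take $U=\chi_RW\chi_R$. By Lemma \ref{band} i), $U$ and $\cA^\dag(s)U$ are bounded in operator norm uniformly in $R$ and $s$. As $R\to\infty$, their entries converge to those of $W$ and $\cA^\dag(s)W$. Since $\rho^2(s)$ is bounded in trace norm, we can pass to the limit. Lemma \ref{lyap} then yields
$$
\tr[\rho^2(t)W]\le C\int_0^t\tr[\rho^2(s)W]\,ds .
$$
Gronwall's lemma and $W\ge c\La^{4-2k}$ give $\rho=0$. This proves Theorem \ref{t3} ii).

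Since $L$ is nonpositive, Theorem \ref{t2} iii) follows once we show that $L^*\rho=\rho$ implies $\rho=0$. For such $\rho\in\HS$, both $e^{\ga t}\rho$ and $e^{\ga tL_F}\rho$ are generalised solutions with $H=0$. They coincide by uniqueness, and the second is bounded. Hence $\rho=0$.

\begin{remark}\rm
Ellipticity cannot be omitted in Theorem \ref{t2} iii). For $B=a^3+a^{\dag3}$, the operator $\De_B$ is symmetric and nondegenerate. The real matrix $B$ is not essentially selfadjoint on $X_0$ \cite{N}, so $B^*\xi=i\xi$ for some nonzero $\xi\in X$. Then $\rho=|\xi\rangle\langle\xi|$ satisfies $\De_B^*\rho=2\rho$.
\end{remark}

\section{Loss of trace}

It remains to prove Theorem \ref{t3} i), where the degree of the pumping is arbitrary. Consider the Galerkin approximations
$$
\dot\rho_\nu=P_\nu\big(\cA(t)\rho_\nu\big)P_\nu,\qquad\rho_\nu(0)=P_\nu\rho^0P_\nu .
$$
The right side has the form $G(t)\rho_\nu+\rho_\nu G(t)^\dag+2\ga\sum_jP_\nu B_j\rho_\nu B_jP_\nu$. The Dyson expansion in the last term shows that $\rho_\nu(t)\ge0$.

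Denote the Schatten norms by $\Vert\cdot\Vert_s$. The Hamiltonian does not contribute to their derivatives, and we obtain
\begin{align}
\frac d{dt}\Vert\rho_\nu\Vert_1&=-2\ga\sum_j\tr\big[B_j(1-P_\nu)B_j\rho_\nu\big]\le0,\nonumber\\
\frac d{dt}\Vert\rho_\nu\Vert_{3/2}^{3/2}&=-\tfrac32\ga\sum_j\langle\de_j\rho_\nu^{1/2},\de_j\rho_\nu\rangle_\HS\le-\tfrac43\ga\,\cE(\rho_\nu^{3/4}),\label{n32}\\
\frac d{dt}\Vert\rho_\nu\Vert_2^2&=-2\ga\,\cE(\rho_\nu)\le-2\ga\lambda_1\Vert\rho_\nu\Vert_2^2 .\label{n2}
\end{align}
The inequality in (\ref{n32}) is of Stroock--Varopoulos type. It follows from (\ref{spec}) and
$$
(x^{3/4}-y^{3/4})^2\le\tfrac98(x-y)(x^{1/2}-y^{1/2}),\qquad x,y\ge0,
$$
which is the Cauchy--Schwarz inequality for $\int_y^xs^{-1/4}ds$. In particular, all three norms are nonincreasing.

Since $\Vert\La^{-1}\Vert_4<\infty$, H\"older's inequality and (\ref{coer}) give
\begin{equation}\label{sob}
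\Vert U\Vert_{3/2}^2\le\Vert U\Vert_{4/3}^2\le\Vert\La^{-1}\Vert_4^2\Vert\La U\Vert_2^2\le C\big(\cE(U)+\Vert U\Vert_2^2\big),\qquad U\in\cD .
\end{equation}
Put $\tau=\frac12\min(t,1)$. Apply (\ref{sob}) to $U=\rho_\nu^{3/4}$, integrate over $[t-\tau,t]$ and use (\ref{n32}). Then apply it to $U=\rho_\nu$, integrate over $[t-2\tau,t-\tau]$ and use (\ref{n2}). The results are
$$
\tau\Vert\rho_\nu(t)\Vert_1^{3/2}\le C\Vert\rho_\nu(t-\tau)\Vert_{3/2}^{3/2},\qquad
\tau\Vert\rho_\nu(t-\tau)\Vert_{3/2}^2\le C\Vert\rho_\nu(t-2\tau)\Vert_2^2 .
$$
Together with (\ref{n2}), they yield
$$
\tr\rho_\nu(t)\le C\tau^{-7/6}e^{-\ga\lambda_1(t-2\tau)}\Vert\rho^0\Vert_\HS,
$$
where $C$ does not depend on $\nu$ or $H$.

By (\ref{n2}), the entries of $\rho_\nu$ are uniformly bounded. For large $\nu$, each fixed entry satisfies the corresponding equation of (\ref{JC}), which contains finitely many terms. By the Arzel\`a--Ascoli theorem, a subsequence converges entrywise, locally uniformly in $t$, to a nonnegative generalised solution with $\rho(0)=\rho^0$. Fatou's lemma gives (\ref{loss}).

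\begin{remark}\rm
The restriction $k\ge3$ is sharp. Let $L$ be symmetric and $k,d\le2$. By Lemma \ref{band} i), the operators $\cA^\dag(t)\chi_R$ are bounded uniformly in $R$, locally in $t$, and their entries tend to zero as $R\to\infty$. Hence every generalised solution which is locally bounded in trace norm has constant trace; compare \cite{CF}.
\end{remark}

\end{document}
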